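# Maximal function characterizations of product Hardy spaces on spaces of homogeneous type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that product Hardy spaces on spaces of homogeneous type are characterized by maximal functions, in any number of parameters and with Muckenhoupt weights. We treat both the classical spaces, defined by wavelets, and the spaces associated with operators having Gaussian upper bounds and a bounded holomorphic functional calculus. No group structure, gradient, self-adjointness or heat kernel regularity is assumed.

## 1. Introduction

### 1.1. The problem and previous results

Fefferman and Stein [FS] showed that the area function and the non-tangential maximal function have comparable $L^p$ quasi-norms for all $p>0$. The classical product version is due to Gundy–Stein [GS] and Merryfield [Me]. Brossard [Br] treated regular two-parameter martingales. The difficult direction is to bound the square function by the maximal function when $p\le1$.

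Product Hardy spaces have since been developed through square functions and atoms in two general settings:

- products of spaces of homogeneous type [HLW, HLPW, HYZ];
- products of self-adjoint operators with Gaussian bounds [CDLWY, DHL].

The lack of a maximal function characterization on products of spaces of homogeneous type is already noted in [HLLW]. To my knowledge, the difficult inequality has been known in these settings only under additional structure:

- Bessel operators, by Duong–Li–Wick–Yang [DLWY];
- products of two stratified groups, by Cowling–Fan–Li–Yan [CFLY], whose Section 6 poses the extension to general spaces of homogeneous type as a challenge;
- the Shilov boundaries of Nagel and Stein, by Li [Li];
- Schrödinger operators on products of two stratified groups, by Li–Li–Song–Yan [LLSY], in 2026.

These proofs integrate by parts in a differential equation.

More is known in one parameter. Song and Yan [SY] treated non-negative self-adjoint operators with Gaussian bounds. Duong–Li–Song–Yan [DLSY] treated non-self-adjoint operators on $\mathbb R^n$, for $p=1$, assuming Hölder and gradient bounds on the heat kernel. Hofmann–Mayboroda [HM] treated complex divergence form operators. For these, Martell and Prisuelos-Arribas [MP] bounded the square function by the maximal function in $L^p(w)$ for all $p>0$ and all $w\in A_\infty$.

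We settle the product problem in both general settings.

### 1.2. Results

Let $X=X_1\times\dots\times X_m$, $m\ge1$, with product measure $\mu$. Each $(X_i,d_i,\mu_i)$ is a space of homogeneous type with a Borel regular measure, and
$$\mu_i(B(x,\lambda t))\le C\lambda^{n_i}\mu_i(B(x,t))\qquad(\lambda\ge1).$$
We write $w\in A_s$ if $w$ is a Muckenhoupt $A_s$ weight in each variable, uniformly in the others. Put $A_\infty=\bigcup_sA_s$ and
$$\langle g\rangle_{r,E}=\Big(\frac1{\mu(E)}\int_E|g|^r\,d\mu\Big)^{1/r},$$
with the essential supremum when $r=\infty$.

**Classical spaces.** Suppose that each $X_i$ is unbounded. Let $V_k^{(i)}$ be the orthogonal projections onto the Auscher–Hytönen spline spaces [AH], and let $\eta_i$ be their Hölder exponent. Let $\psi_\lambda$ be the product wavelets, and let $B_\lambda$ be the product of the balls given by their centres and scales. Set
$$S_\psi f=\Big(\sum_\lambda|\langle f,\psi_\lambda\rangle|^2\frac{1_{B_\lambda}}{\mu(B_\lambda)}\Big)^{1/2},\qquad f^+=\sup_{\mathbf k\in\mathbb Z^m}\big|V^{(1)}_{k_1}\otimes\dots\otimes V^{(m)}_{k_m}f\big|.$$
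Up to a change of aperture, $S_\psi$ is the square function defining the product Hardy spaces of [HLW].

Fix $0<\alpha_i\le\eta_i$. A *bump at* $x_i$ is a function $\varphi$ supported in some ball $B=B(x_i,t)$ such that
$$|\varphi|\le\mu_i(B)^{-1},\qquad|\varphi(y)-\varphi(z)|\le\mu_i(B)^{-1}\big(d_i(y,z)/t\big)^{\alpha_i}.$$
The grand maximal function is $f^*(x)=\sup|\int f\,\varphi_1\otimes\dots\otimes\varphi_m\,d\mu|$, where $\varphi_i$ ranges over the bumps at $x_i$. Let $p_0=\max_i n_i/(n_i+\alpha_i)$.

**Theorem A.** *For $0<p<\infty$, $w\in A_\infty$ and $f\in L^2(X)$,*
$$\|S_\psi f\|_{L^p(w)}\approx\|f^+\|_{L^p(w)}.$$
*If $p>p_0$ and $w\in A_{p/p_0}$, both sides are also comparable to $\|f^*\|_{L^p(w)}$.*

**Spaces associated with operators.** Let $L_i$ be an injective sectorial operator of angle less than $\pi/2$ on $L^2(X_i)$, with a bounded $H^\infty$ calculus. Suppose there are $2<q\le\infty$ and $\kappa_i>0$ such that, for every $M$,
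$$\big\langle e^{-t^{\kappa_i}L_i}(1_{B(y,t)}g)\big\rangle_{q,B(x,t)}\le C_M\Big(1+\frac{d_i(x,y)}t\Big)^{-M}\langle g\rangle_{q',B(y,t)}.\tag{1.1}$$
Gaussian or sub-Gaussian kernel bounds of any order give (1.1) with $q=\infty$. The complex divergence form operators of [HM, MP] satisfy it with some $q>2$.

For $\mathbf t\in(0,\infty)^m$ write $e^{-\mathbf tL}=\bigotimes_ie^{-t_iL_i}$ and $B(x,\mathbf t)=\prod_iB(x_i,t_i^{1/\kappa_i})$. Define
$$S_Lf(x)=\Big(\int_{(0,\infty)^m}\Big\langle\bigotimes_it_iL_ie^{-t_iL_i}f\Big\rangle_{2,B(x,\mathbf t)}^2\frac{dt_1\cdots dt_m}{t_1\cdots t_m}\Big)^{1/2},$$
$$N_Lf(x)=\sup_{\mathbf t}\langle e^{-\mathbf tL}f\rangle_{\infty,B(x,\mathbf t)},\qquad f_L^+=\sup_{\mathbf t\in(2^{\mathbb Z})^m}|e^{-\mathbf tL}f|.$$

**Theorem B.** *For $0<p<\infty$, $w\in A_\infty$ and $f\in L^2(X)$,*
$$\|S_Lf\|_{L^p(w)}\lesssim\|f_L^+\|_{L^p(w)}.$$
*If $q=\infty$, then*
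$$\|S_Lf\|_{L^p(w)}\approx\|f_L^+\|_{L^p(w)}\approx\|N_Lf\|_{L^p(w)}.$$

We understand Hardy spaces as completions of subspaces of $L^2$, so the spaces defined by these equivalent quasi-norms coincide. Both theorems are new already for $m=2$, $p=1$ and $w=1$. Theorem B is then new even for self-adjoint operators on Euclidean spaces. Our results are norm inequalities. We do not claim the distribution inequalities for Poisson integrals that [Li, LLSY] obtain in their particular settings.

### 1.3. Method

We start from the comparison argument of [MP, Section 7]. It integrates by parts against a cutoff, bounds the boundary terms by the maximal function, and absorbs an error after a change of aperture. It works for every $A_\infty$ weight, which suggests freezing the other variables and treating their effect as a weight.

Lemma 3 is an algebraic form of that integration by parts, using telescoping in the spirit of Calderón and [SY]. Its boundary term is linear in the gradient of the cutoff. Iterating it directly would require the maximal operator to be bounded on $L^1$.

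Lemma 2, a refinement of Varopoulos' approximation of BMO functions [V], removes this obstacle. It produces cutoffs whose gradient is quadratic, as in Merryfield's lemma, up to an error of small Carleson norm. We absorb the error and then induct on the number of parameters.

## 2. Framework

By [MS], a power of any quasi-metric is comparable to a metric. Passing to this metric distorts balls by bounded factors and multiplies $n_i,\alpha_i,\eta_i,\kappa_i$ by a common number. We may therefore assume that the $d_i$ are metrics.

Infima of functions are essential infima. In §§2.1–2.3, $X$ is a single factor with exponent $n$, and $\nu=3n+4$. The Hardy–Littlewood maximal operator is $\mathcal M$, and $\mathcal M_rg=(\mathcal M|g|^r)^{1/r}$.

### 2.1. Cubes

Fix $\delta\in(0,1)$. After re-indexing generations, Christ's theorem [Ch] gives nested partitions $\mathcal D_k$, $k\in\mathbb Z$, of $X$ modulo null sets, with the following properties. For $I\in\mathcal D_k$ put $k(I)=k$ and $\ell_I=\delta^k$. Then $I$ contains a ball $B(z_I,c\ell_I)$, its diameter is less than $\ell_I$, and for some $0<\zeta\le1/4$,
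$$\mu\{x\in I:d(x,X\setminus I)\le t\ell_I\}\le Ct^{4\zeta}\mu(I)\qquad(t>0).\tag{2.1}$$

Cubes of different generations are regarded as distinct. The parent of $I$ is $\hat I$. We write $I\prec Q$ if $I$ is a strict descendant of $Q$, and $I\preceq Q$ if equality is allowed. Put
$$\rho(I,J)=\frac{\max(\ell_I,\ell_J)+d(z_I,z_J)}{\min(\ell_I,\ell_J)}\ \ge\ \delta^{-|k(I)-k(J)|}.$$
The triangle inequality and doubling give
$$\rho(I,K)\le\rho(I,J)\rho(J,K),\qquad\mu(J)\lesssim\rho(I,J)^n\mu(I),\qquad\sum_J\rho(I,J)^{-2n-2}\lesssim1.\tag{2.2}$$
For the last bound, note that $O(t^{2n}\log2t)$ cubes satisfy $\rho(I,J)\le t$. Doubling also gives
$$\langle g\rangle_{r,J}\lesssim\rho(I,J)^{n/r}\inf_I\mathcal M_rg,\qquad\int_J|g|\lesssim\rho(I,J)^n\mu(I)\inf_I\mathcal Mg.\tag{2.3}$$

### 2.2. Sequences

For sequences indexed by cubes, with $c,\gamma\ge0$, define
$$\|c\|_{T_r}=\Big\|\Big(\sum_Ic_I^r1_I\Big)^{1/r}\Big\|_{L^2}\quad(r=1,2,\infty),\qquad\|\gamma\|_{\mathcal C}=\sup_Q\frac1{\mu(Q)}\sum_{I\preceq Q}\gamma_I\mu(I),$$
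$$(\nabla_Ma)_I=\sup_J\rho(I,J)^{-M}|a_I-a_J|.$$
Carleson's embedding lemma states that
$$\sum_I\gamma_Ic_I\mu(I)\le\|\gamma\|_{\mathcal C}\int\sup_Ic_I1_I.$$
By duality, Cauchy–Schwarz and the dyadic maximal theorem, it implies
$$\|\gamma c\|_{T_1}\le2\|\gamma\|_{\mathcal C}\|c\|_{T_\infty},\qquad\|\gamma c\|_{T_1}\le2\|\gamma\|_{\mathcal C}^{1/2}\|\gamma^{1/2}c\|_{T_2}.\tag{2.4}$$

### 2.3. Admissible pairs

Fix $2<q\le\infty$. For a bounded operator $T$ on $L^2$, let $[T]_{I,J}$ be the best constant in
$$\langle T(1_Jg)\rangle_{q,I}\le[T]_{I,J}\langle g\rangle_{q',J}.$$
Write $T\in\mathcal O^M_{j,k}$ if $[T]_{I,J}\lesssim\rho(I,J)^{-M}$ for $I\in\mathcal D_j$ and $J\in\mathcal D_k$, with constants independent of $j,k$. By (2.2),
$$\mathcal O^{M+\nu}_{j,k}\,\mathcal O^{M+\nu}_{k,l}\subset\mathcal O^M_{j,l}.$$

A pair of families $(V_k,W_k)_{k\in\mathbb Z}$ is *admissible* if the following two conditions hold.

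**(a)** For some $\sigma>0$,
$$\sum_k\|W_kf\|_2^2\lesssim\|f\|_2^2,\qquad\|W_j(V_k-1_{k>j}\mathrm{Id})\|_{2\to2}\lesssim\delta^{\sigma|j-k|}.$$

**(b)** For every $M$ there are operators $A_k,B_k$ such that $P_k=A_kV_k$ tends strongly to $\mathrm{Id}$ as $k\to\infty$, and
$$P_k-P_{k-1}=B_kV_k,\qquad V_k,W_k,A_k,B_k\in\mathcal O^M_{k,k},\qquad V_jB_k,W_jB_k\in\mathcal O^M_{j,k}\quad(k>j).$$

For the converse inequalities we also use a third condition.

**(c)** We have $q=\infty$, and for every $M$ there are operators $Z_k\in\mathcal O^M_{k,k}$ such that
$$\sum_kZ_kW_k=\mathrm{Id}\ \text{ strongly},\qquad\Big\|\sum_kZ_kF_k\Big\|_2^2\lesssim\sum_k\|F_k\|_2^2,$$
$$V_jZ_k\in\mathcal O^M_{j,k}\quad(k>j),\qquad\delta^{-\sigma(j-k)}(\mathrm{Id}-V_j)Z_k\in\mathcal O^M_{k,k}\quad(k\le j).$$

By the Marcinkiewicz–Zygmund theorem, these bounds extend to functions with values in any separable Hilbert space. **In Sections 2–7, $f$ may be Hilbert-valued**, and no constant depends on the Hilbert space.

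### 2.4. Products

Suppose that each factor carries an admissible pair. For a rectangle $R=I_1\times\dots\times I_m$ of generation $\mathbf k$, put
$$v_R=\langle V_{\mathbf k}f\rangle_{2,R},\qquad s_R=\langle W_{\mathbf k}f\rangle_{2,R},$$
where $V_{\mathbf k}$ and $W_{\mathbf k}$ are the tensor products. Define
$$\mathcal Nf=\sup_Rv_R1_R,\qquad\mathcal Sf=\Big(\sum_Rs_R^21_R\Big)^{1/2}.$$
On a product, $\rho$ is the product of the factor quantities, $n=\max n_i$, and $\mathcal M=\mathcal M^{(1)}\cdots\mathcal M^{(m)}$ is the iterated maximal operator.

A real, locally integrable function $h$ belongs to $\mathrm{bmo}$ if it is in BMO in each variable, uniformly in the others. Its mean over $R$ is $h_R$. Averaging in some variables does not increase the bmo norm in the remaining ones.

We use two standard tools.

*The weighted Fefferman–Stein inequality.* If $r<\min(p,2)$ and $w\in A_{p/r}$, each $\mathcal M^{(i)}_r$ is bounded on $L^p(w;\ell^2)$. By (2.3), this gives *change of aperture*: for large $M$, replacing $c_R$ by $\sum_{R'}\rho(R,R')^{-M}c_{R'}$, summed over the generation of $R$, increases $\|(\sum c_R^21_R)^{1/2}\|_{L^p(w)}$ by at most a constant factor.

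*Rubio de Francia's algorithm.* Suppose that $\mathcal M$ has norm at most $C_0\geq 1$ on a weighted Lebesgue space with exponent greater than one. For a nonzero $g\ge0$ in that space, let $\mathcal Rg=\sum_{i\ge0}(2C_0)^{-i}\mathcal M^ig$. Then $g\le\mathcal Rg$, $\|\mathcal Rg\|\le2\|g\|$, and $\mathcal M\mathcal Rg\le2C_0\mathcal Rg$. Thus $\mathcal Rg$ is an $A_1$ weight in each variable, and
$$\langle\mathcal Rg\rangle_{1,R}\lesssim\inf_R\mathcal Rg,\qquad\|\log\mathcal Rg\|_{\mathrm{bmo}}\lesssim1.\tag{2.5}$$

The central result is a product Carleson estimate.

**Theorem C.** *Let $f\in L^2(X)$ and $\|h\|_{\mathrm{bmo}}\le\Lambda$. Suppose that $v_R\le e^{h_R}$ for every rectangle $R$. Then, for every measurable $\Omega\subset X$,*
$$\sum_{R\subset\Omega}e^{-2h_R}s_R^2\,\mu(R)\le C_\Lambda\,\mu(\Omega).$$

Applying this to the level sets of $\sup_Rc_R1_R$ gives, for all $c_R\ge0$,
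$$\sum_Rc_R\,e^{-2h_R}s_R^2\,\mu(R)\le C_\Lambda\int\sup_Rc_R1_R.\tag{2.6}$$

## 3. Approximation of BMO functions

In Sections 3 and 4 there is one factor. The function $b$ is real, $\|b\|_{\mathrm{BMO}}\le\Lambda$, and constants may depend on $\Lambda$. Put $\Delta_K=b_K-b_{\hat K}$. The standard BMO estimates are
$$|b_I-b_J|\lesssim\log(2\rho(I,J)),\qquad\sum_{K\prec Q}\Delta_K^2\,\mu(K)\lesssim\mu(Q).\tag{3.1}$$

Define
$$\beta_I=\beta_I(b)=\sup_J\rho(I,J)^{-\nu}|b_I-b_J|.$$
This is a seminorm in $b$. By (2.2),
$$\beta_K\le2\rho(I,K)^\nu\beta_I.\tag{3.2}$$

Let $\pi^K$ be $\nabla_\nu$ of the sequence $I\mapsto1_{I\preceq K}$. For any sequence $a$ and any $I,J\preceq Q$,
$$a_I-a_J=\sum_{K\prec Q}(a_K-a_{\hat K})(1_{I\preceq K}-1_{J\preceq K}).\tag{3.3}$$
At most two terms in each generation are nonzero. For each nonzero term, $\rho(I,J)^{-\nu}\le\pi_I^K$.

**Lemma 1.** *We have*
$$\sum_I\rho(I,K)^\zeta\,\pi_I^K\,\mu(I)\lesssim\mu(K),\qquad\|\beta^2\|_{\mathcal C}\lesssim1.$$

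*Proof.* Replace the supremum defining $\pi^K$ by a sum. By (2.2), the first expression is at most a constant times
$$\sum_{I\preceq K}\rho(I,K)^\zeta\mu(I)\sum_{J\not\preceq K}\rho(I,J)^{-2n-3}.$$

Let $D(x)=\min(\ell_K,d(x,X\setminus K))$. If $J\not\preceq K$, then either $\ell_J>\ell_K$ or $J\cap K=\emptyset$. In both cases $D(x)\le\rho(I,J)\ell_I$ for $x\in I$. The inner sum is therefore $\lesssim\min(1,\ell_I/D(x))$.

By (2.1), the cubes $i$ generations below $K$ contribute at most a constant times
$$\delta^{-i\zeta}\Big(\mu\{x\in K:D(x)\le\delta^{i/2}\ell_K\}+\delta^{i/2}\mu(K)\Big)\lesssim\delta^{i\zeta}\mu(K).$$
Summing over $i\ge0$ proves the first assertion.

Now let $I\preceq Q$. If $J\not\preceq Q$, (3.1) gives $\rho(I,J)^{-2\nu}|b_I-b_J|^2\lesssim\pi_I^Q$. If $J\preceq Q$, apply Cauchy–Schwarz in (3.3), noting that the sum of $\rho(I,K)^{-\zeta}$ over the nonzero terms is bounded. Together these give
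$$\beta_I^2\lesssim\pi_I^Q+\sum_{K\prec Q}\Delta_K^2\,\rho(I,K)^\zeta\,\pi_I^K.$$
Multiply by $\mu(I)$ and sum, using the first assertion and (3.1). ∎

**Lemma 2.** *For every $\varepsilon\in(0,1)$ there are sequences $a$ and $\gamma\ge0$ such that*
$$|a_I-b_I|\le\varepsilon,\qquad\nabla_{2\nu}a\le C_\varepsilon\beta^2+\gamma,\qquad\|\gamma\|_{\mathcal C}\le C\varepsilon,$$
*where $C$ is independent of $\varepsilon$.*

*Proof.* **Step 1: differences between parents and children.** We construct $u_I\in[-\varepsilon,\varepsilon]$ and $\gamma^0\ge0$ such that $a_I=b_I-u_I$ satisfies
$$|a_K-a_{\hat K}|\le C\varepsilon^{-4}\beta_K^2+\gamma_K^0,\qquad\sum_{K\prec Q}\gamma_K^0\mu(K)\le C\varepsilon\mu(Q).\tag{3.4}$$

Put $\lambda=\varepsilon^{-4}$, and start with $u=0$ on some generation $k_0$. Suppose that $u_I$ has been defined. Let
$$d_I=\max_{\hat K=I}|\Delta_K|,\qquad\theta=\min(1,\lambda d_I^2).$$
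For each child $K$ of $I$, put $\xi_K=(1-\theta)(u_I+\Delta_K)$. Let $u_K$ be the point of $[-\varepsilon,\varepsilon]$ nearest to $\xi_K$, and let $\gamma_K^0=|\xi_K-u_K|$. Then
$$a_K-a_I=\theta(u_I+\Delta_K)+(\xi_K-u_K).$$
Since $d_I\lesssim\beta_K\lesssim1$, the first part of (3.4) follows.

Let $\mathbb E$ denote the average over the children of $I$, with weights $\mu(K)/\mu(I)$. Since $\mathbb E\Delta_K=0$,
$$\mathbb E(u_I+\Delta_K)^4\le u_I^4+8u_I^2d_I^2+3d_I^4.$$
If $\theta<1$, it follows that
$$\mathbb E\xi_K^4\le u_I^4+d_I^2\big(8u_I^2-\lambda u_I^4+3d_I^2\big)\le u_I^4+19\lambda^{-1}d_I^2.$$
The final bound is trivial if $\theta=1$.

Convexity gives $\xi_K^4\ge u_K^4+4\varepsilon^3\gamma_K^0$. Hence
$$4\varepsilon^3\,\mathbb E\gamma_K^0\le u_I^4-\mathbb Eu_K^4+19\varepsilon^4d_I^2.$$
Multiply by $\mu(I)$ and sum over $I\preceq Q$. The fourth powers telescope to at most $\varepsilon^4\mu(Q)$, and $\sum_{I\preceq Q}d_I^2\mu(I)\lesssim\mu(Q)$ by (3.1). This proves (3.4) from generation $k_0$ onwards.

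The sequences $u$ and $\gamma^0$ are uniformly bounded. A diagonal subsequence as $k_0\to-\infty$, together with Fatou's lemma, gives (3.4) on all generations.

**Step 2: arbitrary pairs.** Let $I\preceq Q$. For $J\not\preceq Q$, use
$$|a_I-a_J|\le2\varepsilon+|b_I-b_J|\le3\varepsilon+\varepsilon^{-1}|b_I-b_J|^2.$$
For $J\preceq Q$, use (3.3) and (3.4). We obtain
$$(\nabla_{2\nu}a)_I\le\varepsilon^{-1}\beta_I^2+3\varepsilon\pi_I^Q+\sum_{K\prec Q}\big(C\varepsilon^{-4}\beta_K^2+\gamma_K^0\big)\pi_I^K.$$

By (2.2) and (3.2), the terms involving $\beta_K^2$ with $\rho(I,K)^\zeta\le\varepsilon^{-5}$ sum to at most $C_\varepsilon\beta_I^2$. For the other terms, $\varepsilon^{-4}\le\varepsilon\rho(I,K)^\zeta$.

Thus, for a suitable $C_\varepsilon$, the sequence $\gamma=(\nabla_{2\nu}a-C_\varepsilon\beta^2)_+$ satisfies
$$\gamma_I\le3\varepsilon\pi_I^Q+\sum_{K\prec Q}\big(C\varepsilon\beta_K^2+\gamma_K^0\big)\rho(I,K)^\zeta\pi_I^K.$$
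The definition of $\gamma$ does not involve $Q$. Lemma 1 and (3.4) now give $\sum_{I\preceq Q}\gamma_I\mu(I)\le C\varepsilon\mu(Q)$. ∎

## 4. The one-parameter estimate

**Lemma 3.** *Let $\chi\ge0$ be a bounded sequence supported on finitely many generations. For every $M>0$,*
$$\|\chi s\|_{T_2}+\|\chi v\|_{T_\infty}\le C_M\|v\,\nabla_M\chi\|_{T_1}.$$

*Proof.* Take $A_k,B_k$ from (b), of order $M+2\nu$. Put
$$y_I=\sum_J\rho(I,J)^{-\nu}v_J(\nabla_M\chi)_J.$$
By duality, (2.2) and the second inequality in (2.3),
$$\|y\|_{T_\infty}\le\|y\|_{T_2}\le\|y\|_{T_1}\lesssim\|v\nabla_M\chi\|_{T_1}.$$
It therefore suffices to bound the left side of the lemma by $\|y\|_{T_1}$. We will use
$$|\chi_I-\chi_K|\le\big(\rho(I,J)^M+\rho(K,J)^M\big)(\nabla_M\chi)_J,\qquad y_K\le\rho(I,K)^\nu y_I.\tag{4.1}$$

**Boundary terms.** Set $\chi_k=\sum_{I\in\mathcal D_k}\chi_I1_I$ and
$$E_k=B_k(\chi_kV_kf)-\chi_kB_kV_kf-(\chi_k-\chi_{k-1})A_{k-1}V_{k-1}f.$$
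Only finitely many $E_k$ are nonzero. On $I\in\mathcal D_k$,
$$E_k=\sum_{J\in\mathcal D_k}(\chi_J-\chi_I)B_k(1_JV_kf)-(\chi_I-\chi_{\hat I})\sum_{J\in\mathcal D_{k-1}}A_{k-1}(1_JV_{k-1}f).$$
By (b) and (4.1), $\langle E_k\rangle_{q,I}\lesssim y_I$, and consequently $\langle V_kE_k\rangle_{q,I}\lesssim y_I$.

Let $\mathcal E=\sum_k(|E_k|+|V_kE_k|)$. For $\phi\ge0$, Hölder's inequality on each cube gives
$$\int\mathcal E\phi\lesssim\int\Big(\sum_Iy_I1_I\Big)\mathcal M_{q'}\phi.$$
Since $q'<2$, we conclude that
$$\|\mathcal E\|_2\lesssim\|y\|_{T_1}.\tag{4.2}$$

**Summation by parts.** By (b),
$$B_k(\chi_kV_kf)=E_k+\chi_kP_kf-\chi_{k-1}P_{k-1}f.$$
Hence
$$\sum_{k>j}E_k=\chi_jP_jf+\sum_{k>j}B_k(\chi_kV_kf),\qquad f=P_jf+\sum_{k>j}B_kV_kf.$$
Let $U_j$ be $V_j$ or $W_j$, and let $I\in\mathcal D_j$. Then
$$\chi_IU_jf-U_j\sum_{k>j}E_k=U_j\big((\chi_I-\chi_j)A_jV_jf\big)+\sum_{k>j}U_jB_k\big((\chi_I-\chi_k)V_kf\big).$$

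The last sum has $L^2$ average $\lesssim y_I$ on $I$, by (b). By (4.1), the first term on the right has $L^2$ average at most a constant times
$$\sum_{K,J\in\mathcal D_j}\big(\rho(I,K)\rho(K,J)\big)^{-2\nu}v_J(\nabla_M\chi)_J\lesssim y_I.$$
Therefore
$$\chi_I\langle U_jf\rangle_{2,I}\le\Big\langle U_j\sum_{k>j}E_k\Big\rangle_{2,I}+Cy_I.\tag{4.3}$$

**Conclusion.** For $U_j=V_j$, the first term on the right of (4.3) is $\lesssim\inf_I\mathcal M_{q'}\mathcal E$, by (b) and (2.3). Thus (4.2) bounds $\|\chi v\|_{T_\infty}$.

For $U_j=W_j$, write
$$W_j\sum_{k>j}E_k=W_j\sum_kV_kE_k-\sum_kW_j(V_k-1_{k>j}\mathrm{Id})E_k.$$
Condition (a) and Young's inequality on $\mathbb Z$ give
$$\sum_j\Big\|W_j\sum_{k>j}E_k\Big\|_2^2\lesssim\Big\|\sum_kV_kE_k\Big\|_2^2+\sum_k\|E_k\|_2^2\lesssim\|\mathcal E\|_2^2.$$
With (4.2) and (4.3), this bounds $\|\chi s\|_{T_2}$. ∎

For $N\in\mathbb N$ put $\omega_I=\delta^{||k(I)|-N|}$. Then $\|\omega\|_{\mathcal C}\lesssim1$, uniformly in $N$.

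**Proposition 4.** *If $b$ is bounded above and $\|b\|_{\mathrm{BMO}}\le\Lambda$, then*
$$\sum_{|k(I)|\le N}e^{2b_I}s_I^2\,\mu(I)\le C_\Lambda\sum_Ie^{2b_I}\big(\beta_I(b)^2+\omega_I\big)v_I^2\,\mu(I).$$
*The constant is independent of $N$ and of the upper bound for $b$.*

*Proof.* Take $a,\gamma$ from Lemma 2, and set $\chi_I=e^{a_I}1_{|k(I)|\le N}$ and $G_I=e^{b_I}$. By (3.1), $e^{|a_I-a_J|}\lesssim\rho(I,J)^{M_0}$, with constants depending on $\Lambda$ but not on $\varepsilon$.

If both $k(I)$ and $k(J)$ lie in $[-N,N]$, then
$$|\chi_I-\chi_J|\lesssim\rho(I,J)^{M_0}\chi_I|a_I-a_J|.$$
If exactly one does, then $|\chi_I-\chi_J|\lesssim\rho(I,J)^{M_0}G_I$ and $\rho(I,J)^{-1}\le\omega_I$. With $M=M_0+2\nu$, it follows that
$$\nabla_M\chi\le C\chi\nabla_{2\nu}a+CG\omega\le C_\varepsilon G(\beta^2+\omega)+C\chi\gamma.$$
Lemma 3, Lemma 1 and (2.4) yield
$$\|\chi s\|_{T_2}+\|\chi v\|_{T_\infty}\le C_\varepsilon\big\|(\beta^2+\omega)^{1/2}Gv\big\|_{T_2}+C\varepsilon\|\chi v\|_{T_\infty}.$$
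The last norm is finite, because $f\in L^2$ and $\chi$ is bounded and supported on finitely many generations. Choose $\varepsilon$ with $C\varepsilon\le1/2$ and absorb it. ∎

## 5. Induction on the number of parameters

*Proof of Theorem C.* For $m=0$, the space is a point and $s=v=|f|$, so the assertion is trivial. Write $X=X_1\times X'$ and assume the theorem on $X'$.

We may assume that $0<\mu(\Omega)<\infty$. We may also assume that $h$ is bounded below: replace it by $\max(h,-l)$, whose bmo norm is at most $2\Lambda$, and let $l\to\infty$ at the end.

Let $\Phi=\mathcal R1_\Omega$, with the algorithm run in $L^2(X)$. Then $1_\Omega\le\Phi\le2$ and $\|\Phi\|_2^2\le4\mu(\Omega)$. Put
$$\phi=\log\Phi,\qquad b=\phi-h.$$
The function $b$ is bounded above and has bmo norm $\lesssim1+\Lambda$. Also $b_R\ge-h_R$ whenever $R\subset\Omega$. It suffices to prove, uniformly in $N$, that
$$\Sigma:=\sum_{R'}\sum_{|k(I)|\le N}e^{2b_{I\times R'}}s_{I\times R'}^2\,\mu(I\times R')\lesssim\|\Phi\|_2^2.$$

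Fix a rectangle $R'\subset X'$ of generation $\mathbf k'$. Let $b^{R'}(x_1)$ be the mean of $b(x_1,\cdot)$ over $R'$. Apply Proposition 4 to $b^{R'}$ and to the function
$$x_1\longmapsto(W_{\mathbf k'}f)(x_1,\cdot)|_{R'},$$
which takes values in $L^2(R')$ with normalized measure. Writing $u_{I,R'}=\langle V_{k(I)}\otimes W_{\mathbf k'}f\rangle_{2,I\times R'}$, we obtain
$$\Sigma\lesssim\sum_I\mu_1(I)\sum_{R'}c_{I,R'}^2\,e^{-2h_{I\times R'}}u_{I,R'}^2\,\mu'(R'),$$
where
$$c_{I,R'}=e^{\phi_{I\times R'}}\big(\beta_I(b^{R'})+\omega_I^{1/2}\big).$$

Now fix $I$. Consider the function $x'\mapsto(V_{k(I)}f)(\cdot,x')|_I$, with values in normalized $L^2(I)$. Its $v$-sequence is $v_{I\times R'}\le e^{h_{I\times R'}}$, and its $s$-sequence is $u_{I,R'}$. The induction hypothesis applies, with $h$ averaged over $I$. In the form (2.6), it gives
$$\Sigma\lesssim\sum_I\mu_1(I)\int_{X'}\sup_{R'}c_{I,R'}^21_{R'}\,d\mu'.\tag{5.1}$$

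Define
$$g_I(x')=\langle\Phi(\cdot,x')\rangle_{1,I}\,\big(\beta_I(b(\cdot,x'))+\omega_I^{1/2}\big).$$
Jensen's inequality and (2.5) give $e^{\phi_{I\times R'}}\lesssim\inf_{I\times R'}\Phi$. Since $\beta_I$ is a supremum of absolute values of linear functionals, $\beta_I(b^{R'})$ is at most the mean of $\beta_I(b(\cdot,x'))$ over $x'\in R'$. Hence
$$c_{I,R'}\lesssim\langle g_I\rangle_{1,R'}.$$
By (5.1) and the $L^2(X')$ boundedness of the iterated maximal operator,
$$\Sigma\lesssim\int_{X'}\sum_Ig_I(x')^2\mu_1(I)\,d\mu'(x').$$
For almost every $x'$, Lemma 1 and Carleson's embedding lemma bound the integrand by $C\int_{X_1}\Phi(x_1,x')^2\,d\mu_1$. This completes the induction. ∎

**Corollary 5.** *For $0<p<\infty$ and $w\in A_\infty$,*
$$\|\mathcal Sf\|_{L^p(w)}\lesssim\|\mathcal Nf\|_{L^p(w)}.$$

*Proof.* If $\mathcal Nf=0$, then $f=0$ by (b). So assume that the right side is positive and finite. Choose $0<r<\min(p,1)$ with $w\in A_{p/r}$. Then $\mathcal M$ is bounded on $L^{p/r}(w)$ and on its dual $Y=L^{(p/r)'}(w^{1-(p/r)'})$.

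Define $H^r=\mathcal R((\mathcal Nf)^r)$, with the algorithm run in $L^{p/r}(w)$, and put $h=\log H$. By (2.5), $h\in\mathrm{bmo}$ and
$$v_R\le\inf_RH\le e^{h_R}\lesssim\inf_RH.$$
Thus (2.6) applies. Put $\tau_R=e^{-h_R}s_R$ and $\Psi=\sum_R(\inf_RH)^r\tau_R^21_R$. Then $(\mathcal Sf)^2\lesssim H^{2-r}\Psi$, and Young's inequality gives
$$(\mathcal Sf)^r\lesssim H^r+\Psi.$$

Let $g\ge0$ have norm one in $Y$, and let $U=\mathcal Rg$, with the algorithm run in $Y$. By (2.5) and (2.6),
$$\int\Psi U\lesssim\sum_R\inf_R(H^rU)\,\tau_R^2\,\mu(R)\lesssim\int H^rU.$$
Consequently $\int(\mathcal Sf)^rg\lesssim\int H^rU\lesssim\|\mathcal Nf\|_{L^p(w)}^r$. Take the supremum over $g$. ∎

## 6. Radial maximal functions

Let $\mathcal N_qf=\sup_R\langle V_{\mathbf k(R)}f\rangle_{q,R}1_R$, so that $\mathcal Nf\le\mathcal N_qf$. The next lemma uses the self-improvement argument familiar from the work of Fefferman–Stein and Peetre.

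**Lemma 6.** *Let $0<r<1$. If $\langle V_{\mathbf k(R)}f\rangle_{r,R}\le\langle G\rangle_{r,R}$ for all $R$, then $\mathcal N_qf\lesssim\mathcal M_rG$. In particular,*
$$\mathcal N_qf\lesssim\mathcal M_r\Big(\sup_{\mathbf k}|V_{\mathbf k}f|\Big).$$

*Proof.* Write $v_R^{(t)}=\langle V_{\mathbf k(R)}f\rangle_{t,R}$, and fix $M\ge n/r$. In each factor, (b) gives
$$V_j=(V_jA_j)V_j+\sum_{k>j}(V_jB_k)V_k.$$
Bounds from $L^{q'}$ to $L^q$ pass to tensor products by Minkowski's inequality, since $q'\le q$. Taking the order in (b) large enough, we get
$$v_R^{(q)}\lesssim\sum_{R'}\rho(R,R')^{-M-\nu}v_{R'}^{(q')}.$$

Fix $R_0$ and put $\Theta_t=\sup_R\rho(R_0,R)^{-M}v_R^{(t)}$. By (2.2), $\Theta_q\lesssim\Theta_{q'}$.

The operators $V_{\mathbf k}$ are uniformly bounded on $L^2$, by (b) and Schur's test. Thus $v_R^{(2)}\lesssim\mu(R)^{-1/2}\|f\|_2$, and so $\Theta_{q'}\le\Theta_2<\infty$.

Hölder's inequality gives $\Theta_{q'}\le\Theta_q^{1-\theta}\Theta_r^\theta$ for some $\theta\in(0,1)$. Therefore
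$$v_{R_0}^{(q)}\le\Theta_q\lesssim\Theta_r\lesssim\inf_{R_0}\mathcal M_rG,$$
where the last step is (2.3). ∎

## 7. The converse inequality

In this section every factor also satisfies (c). We first consider one factor. For $F=(F_k)$ with $\sum\|F_k\|_2^2<\infty$, put
$$c_J=\langle F_{k(J)}\rangle_{2,J},\qquad\mathcal AF=\Big(\sum_Jc_J^21_J\Big)^{1/2},\qquad g=\sum_kZ_kF_k.$$
If $F_k=W_kf$, then $g=f$ and $\mathcal AF=\mathcal Sf$.

**Lemma 7.** *Let $0<r<\min(p,1)$ and $w\in A_{p/r}$. Take $Z_k$ of order $M\ge3\nu/r$. Then*
$$\langle g-V_jg\rangle_{r,I}\lesssim\inf_I\mathcal M_r(\mathcal AF)\qquad(I\in\mathcal D_j),\tag{7.1}$$
$$\mathcal N_\infty g\lesssim\mathcal M_r\mathcal M_r(|g|+\mathcal AF),\tag{7.2}$$
$$\|g\|_{L^p(w)}\lesssim\|\mathcal AF\|_{L^p(w)}.\tag{7.3}$$

*Proof.* Inequality (7.2) follows from (7.1) and Lemma 6. For the other two, truncation and Fatou's lemma allow us to assume that only finitely many $c_J$ are nonzero.

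**Proof of (7.1).** Write
$$g-V_jg=\sum_{k>j}Z_kF_k-\sum_{k>j}V_jZ_kF_k+\sum_{k\le j}(\mathrm{Id}-V_j)Z_kF_k.$$
By (2.3), $c_J\lesssim\rho(K,J)^{n/r}\inf_K\mathcal M_r(\mathcal AF)$ for every cube $K$. Use this with $K=I$ in the second sum, and with $K$ the ancestor of $I$ of generation $k$ in the third. By (c), both sums are bounded on $I$ by the right side of (7.1).

For the first sum we use a tent space decomposition, as in [CMS]. Let $\Omega_l=\{\mathcal AF>2^l\}$, and fix $K\in\mathcal D_j$. For $J\prec K$ with $c_J\ne0$, let $l(J)$ be the largest integer $l$ such that $\mu(J\cap\Omega_l)>\mu(J)/2$. For each maximal cube $Q$ of $\{J\prec K:l(J)=l\}$, put
$$g_{l,Q}=\sum_{J\preceq Q,\ l(J)=l}Z_{k(J)}(1_JF_{k(J)}).$$
The cubes in this sum satisfy
$$c_J\le2^{l+1},\qquad\sum_Jc_J^2\mu(J)\le2\int_{Q\setminus\Omega_{l+1}}(\mathcal AF)^2\lesssim4^l\mu(Q).$$

It follows that, for every $Q'$ of the same generation as $Q$,
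$$\langle g_{l,Q}\rangle_{2,Q'}\lesssim2^l\rho(Q,Q')^{-M}.$$
For $\rho(Q,Q')\le6$, this is the $L^2$ bound in (c). Otherwise, each of the $O(\delta^{-in})$ cubes $i$ generations below $Q$ contributes $O(2^l\delta^{iM}\rho(Q,Q')^{-M})$ on $Q'$, and we sum over $i$.

If $Q'\prec I$, then $\rho(I,K)\le3\rho(Q,Q')$. Summing over these $Q'$ gives
$$\int_I|g_{l,Q}|^r\lesssim2^{lr}\mu(Q)\,\rho(I,K)^{-2\nu}.$$
Moreover,
$$\sum_{l,Q}2^{lr}\mu(Q)\le2\sum_l2^{lr}\mu(K\cap\Omega_l)\lesssim\int_K(\mathcal AF)^r.$$
Sum over $K$, using $r<1$ and (2.3). This proves (7.1).

**Proof of (7.3).** We use a good-$\lambda$ argument. By (c), $g$ is bounded and decays to order $M$, so $g\in L^p(w)$. Also, $V_jg$ converges in $L^\infty$ to $g$ as $j\to\infty$, and to $0$ as $j\to-\infty$.

Thus $\{\mathcal N_\infty g>\lambda\}$ contains $\{|g|>2\lambda\}$. It is the disjoint union of the maximal cubes $Q$ with $\langle V_{k(Q)}g\rangle_{\infty,Q}>\lambda$. On the parent of such a cube, $|V_{k(\hat Q)}g|\le\lambda$.

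If $\inf_Q\mathcal M_r(\mathcal AF)\le\varepsilon\lambda$, then (7.1) on $\hat Q$ gives
$$\mu\{x\in Q:|g|>2\lambda\}\lesssim\varepsilon^r\mu(Q).$$
Since $w\in A_\infty$, for some $c>0$ we obtain
$$w\{|g|>2\lambda\}\le C\varepsilon^cw\{\mathcal N_\infty g>\lambda\}+w\{\mathcal M_r(\mathcal AF)>\varepsilon\lambda\}.$$
Integrating and using (7.2),
$$\|g\|_{L^p(w)}^p\le C\varepsilon^c\|g\|_{L^p(w)}^p+C_\varepsilon\|\mathcal AF\|_{L^p(w)}^p.$$
Choose $\varepsilon$ small. ∎

**Proposition 8.** *On a product, for $0<p<\infty$ and $w\in A_\infty$,*
$$\|\mathcal Nf\|_{L^p(w)}\lesssim\|\mathcal Sf\|_{L^p(w)}.$$

*Proof.* We prove by induction on $m$ that
$$\|(\mathcal Nf_\iota)_\iota\|_{L^p(w;\ell^2)}\lesssim\|(\mathcal Sf_\iota)_\iota\|_{L^p(w;\ell^2)}$$
for sequences of Hilbert-valued $L^2$ functions. The case $m=0$ is trivial.

Write $X=X_1\times X'$, and let $\mathcal N',\mathcal S'$ act in $x'$. Put $f_{\iota,I}(x')=(W_{k(I)}f_\iota)(\cdot,x')|_I$, with values in normalized $L^2(I)$.

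For each $R'\ni x'$, apply (7.2) to $x_1\mapsto(V_{\mathbf k(R')}f_\iota)(x_1,\cdot)|_{R'}$. Taking the supremum over $R'$ gives
$$\mathcal Nf_\iota\lesssim\mathcal M_r^{(1)}\mathcal M_r^{(1)}\Big[\mathcal N'f_\iota+\Big(\sum_I1_I(\mathcal N'f_{\iota,I})^2\Big)^{1/2}\Big].$$
Apply the Fefferman–Stein inequality in $x_1$, and then the induction hypothesis for fixed $x_1$. Since $\sum_I1_I(\mathcal S'f_{\iota,I})^2=(\mathcal Sf_\iota)^2$, we get
$$\|(\mathcal Nf_\iota)\|_{L^p(w;\ell^2)}\lesssim\|(\mathcal S'f_\iota)\|_{L^p(w;\ell^2)}+\|(\mathcal Sf_\iota)\|_{L^p(w;\ell^2)}.$$

Finally, fix $x'$ and apply (7.3) in $x_1$ to the Hilbert-valued function
$$x_1\longmapsto\big((W_{\mathbf k(R')}f_\iota)(x_1,\cdot)|_{R'}\big)_{\iota,\ R'\ni x'}.$$
Do this first for finitely many components, and then use monotone convergence. This bounds the first term on the right by the second. ∎

## 8. Proofs of the main theorems

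### 8.1. Proof of Theorem A

We use the following facts from [AH], in one factor and with the ratio $\delta$ of that construction.

- The orthogonal projections $V_k$ increase to $\mathrm{Id}$, and tend strongly to $0$ as $k\to-\infty$. Their kernels are real and symmetric, and have integral one.
- For every $M$ and $0<d(y,y')\le\delta^k$,
$$|V_k(x,y)|+\frac{|V_k(x,y)-V_k(x,y')|}{(d(y,y')/\delta^k)^\eta}\le\frac{C_M}{\mu(B(x,\delta^k))}\Big(1+\frac{d(x,y)}{\delta^k}\Big)^{-M}.$$
- The splines of generation $k$ form a partition of unity. They are $\eta$-Hölder at scale $\delta^k$ and are supported in boundedly overlapping balls of radius $C\delta^k$.
- The wavelets of generation $k$ form an orthonormal basis of the range of $V_{k+1}-V_k$. Their centres $y_\lambda$ are $c\delta^k$-separated, and
$$|\psi_\lambda(x)|\le C_M\,\mu(B_\lambda)^{-1/2}\big(1+d(x,y_\lambda)/\delta^k\big)^{-M}.$$

Set $A_k=V_k$ and $B_k=Z_k=W_k=V_k-V_{k-1}$. Conditions (a), (b) and (c) follow from the kernel bounds and orthogonality. In particular, $V_jB_k=W_jB_k=0$ for $k>j$, and $(\mathrm{Id}-V_j)Z_k=0$ for $k\le j$.

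Expand $W_{\mathbf k}f$ in wavelets. Conversely, write $\langle f,\psi_\lambda\rangle=\langle W_{\mathbf k}f,\psi_\lambda\rangle$ for the appropriate $\mathbf k$. The decay of the wavelets and change of aperture then give $\|S_\psi f\|_{L^p(w)}\approx\|\mathcal Sf\|_{L^p(w)}$.

Lemma 6, applied with $G=f^+$ and with $G=\mathcal Nf$, gives $\|\mathcal Nf\|_{L^p(w)}\approx\|f^+\|_{L^p(w)}$. Corollary 5 and Proposition 8 now prove the first assertion.

Multiplying $V_k(x,\cdot)$ by the splines expresses it as a sum of bumps at $x$, with coefficients uniformly bounded in $\ell^1$. Hence $f^+\lesssim f^*$.

For the reverse inequality, choose $p_0<r<\min(p,1)$ with $w\in A_{p/r}$. This is possible by the openness of the Muckenhoupt classes.

First consider one factor. Let $\varphi$ be a bump for $B(x,t)$, where $\delta^{j+1}<t\le\delta^j$ and $x\in I\in\mathcal D_j$. Put $\varphi_j=\varphi$, and $\varphi_k=W_k\varphi$ for $k>j$. Then
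$$\int f\varphi=\sum_{k\ge j}\int(V_kf)\varphi_k.$$
The kernel bounds and the cancellation $W_k1=0$ give
$$|\varphi_k|\lesssim\delta^{\alpha(k-j)}\mu(I)^{-1}\rho(I,K)^{-M}\quad\text{on }K\in\mathcal D_j.$$
Also, doubling gives
$$\int_K|V_kf|\le\Big(\sum_{J\in\mathcal D_k,\ J\preceq K}\mu(J)^rv_J^r\Big)^{1/r}\lesssim\delta^{-(k-j)n(1/r-1)}\mu(K)\langle\mathcal Nf\rangle_{r,K}.$$
Since $\alpha>n(1/r-1)$, we can sum over $k$ and $K$. By (2.3) and Lemma 6,
$$f^*\lesssim\mathcal M_r(\mathcal Nf)\lesssim\mathcal M_r\mathcal M_rf^+.$$

On a product, apply this pointwise inequality successively in each variable:
$$f^*\lesssim(\mathcal M_r^{(1)})^2\cdots(\mathcal M_r^{(m)})^2f^+.$$
These maximal operators are bounded on $L^p(w)$, which finishes the proof. ∎

### 8.2. Proof of Theorem B

First consider one factor. Take $\delta=2^{-1/\kappa}$ and $t_k=2^{-k}$. For $1\le\theta\le2$ define
$$V_k=e^{-t_kL},\qquad W_k^\theta=\theta t_kLe^{-\theta t_kL},\qquad W_k=V_k-V_{k-1}=\int_1^2W_k^\theta\,\frac{d\theta}\theta.$$
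We check that $(V_k,W_k^\theta)$ is admissible, uniformly in $\theta$. It then follows that $(V_k,W_k)$ is admissible. We also check (c) for the latter pair when $q=\infty$.

**Localization.** For each integer $N\ge0$ and every $M$,
$$(tL)^Ne^{-tL}\in\mathcal O^M_{k,k}\qquad\text{whenever }t\approx t_k.\tag{8.1}$$
For $N=0$, this follows from (1.1) by covering each cube with boundedly many balls.

For $N\ge1$, let $u(t)=1_Ie^{-tL}1_J$ and $\rho=\rho(I,J)$. In the $L^2$ operator norm, $\|u(t)\|\lesssim\rho^{-M}$ for every $M$. Analyticity gives $\|u^{(2N)}(t)\|\lesssim t^{-2N}$. On an interval of length $\lambda$ we have the interpolation inequality
$$\sup\|u^{(N)}\|\lesssim\lambda^{-N}\sup\|u\|+\lambda^N\sup\|u^{(2N)}\|.$$
Taking $\lambda=t_k\rho^{-M/(2N)}$ gives $\|t^Nu^{(N)}(t)\|\lesssim\rho^{-M/2}$. Composing with the semigroup on both sides proves (8.1).

**Condition (a).** By McIntosh's theorem [Mc],
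$$\int_0^\infty\|tLe^{-tL}f\|_2^2\,\frac{dt}t\lesssim\|f\|_2^2,$$
and the same holds for $L^*$. For $t\in[t_k/2,t_k]$ we have $\|W_k^\theta f\|_2\lesssim\|tLe^{-tL}f\|_2$. This gives the discrete square function estimate for $W_k^\theta$, and likewise for the adjoints.

Analyticity gives $\|W_j^\theta V_k\|\lesssim t_j/t_k$ for $k\le j$, and $\|W_j^\theta(V_k-\mathrm{Id})\|\lesssim t_k/t_j$ for $k>j$.

**Conditions (b) and (c).** Given $M$, choose $N$ with $(N-1)\kappa\ge M$. Put $\mathsf p(z)=1-(1-z^2)^N$. There are polynomials $\mathsf a,\mathsf r$, with $\mathsf a(0)=0$, such that
$$\mathsf p(z)=z\,\mathsf a(z),\qquad\mathsf p(z)-\mathsf p(z^2)=z^2(1-z)^N\mathsf r(z).$$
Define
$$A_k=\mathsf a(V_k),\qquad Z_k=V_k(\mathrm{Id}-V_k)^{N-1}\mathsf r(V_k),\qquad B_k=Z_k(\mathrm{Id}-V_k).$$
These operators belong to $\mathcal O^M_{k,k}$ by (8.1). Since $V_{k-1}=V_k^2$,
$$P_k=\mathsf p(V_k),\qquad P_k-P_{k-1}=B_kV_k=Z_kW_k.$$
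We have $P_k\to\mathrm{Id}$ strongly as $k\to\infty$. Since $L$ is injective, $P_k\to0$ strongly as $k\to-\infty$.

Each $Z_k^*$ is a uniformly bounded operator times $W_k^*$. The $L^2$ bound in (c) therefore follows by duality.

For the remaining bounds we use, as in [MP], the identity
$$(\mathrm{Id}-V_k)^l=\int_{[0,t_k]^l}L^le^{-(u_1+\dots+u_l)L}\,du,$$
composed with a semigroup factor. For $k>j$, it expresses each of $V_jZ_k$, $V_jB_k$ and $W_j^\theta B_k$ as a superposition of operators from (8.1) with $t\approx t_j$. The total mass of the coefficients is
$$O(2^{-(N-1)(k-j)})=O(\delta^{M(k-j)}).$$
If $J'\in\mathcal D_j$ is the ancestor of $J\in\mathcal D_k$, then
$$[T]_{I,J}\le[T]_{I,J'},\qquad\rho(I,J)\le2\delta^{j-k}\rho(I,J').$$
So the three operators belong to $\mathcal O^M_{j,k}$.

For $k\le j$, write $\mathrm{Id}-V_j=\int_0^{t_j}Le^{-uL}\,du$. Then (8.1) gives the last bound in (c), with $\sigma=\kappa$.

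**Conclusion.** On the product, put
$$\tilde s_R^2=\int_{[1,2]^m}\langle W_{\mathbf k(R)}^{\boldsymbol\theta}f\rangle_{2,R}^2\,\frac{d\theta_1\cdots d\theta_m}{\theta_1\cdots\theta_m},\qquad\tilde{\mathcal S}f=\Big(\sum_R\tilde s_R^21_R\Big)^{1/2}.$$
The hypothesis of Theorem C involves only $V_{\mathbf k}$, and its constant is uniform in $\boldsymbol\theta$. Integrating in $\boldsymbol\theta$ gives (2.6) for $\tilde s$. The proof of Corollary 5 therefore applies to $\tilde{\mathcal S}$. With change of aperture and Lemma 6, this yields
$$\|S_Lf\|_{L^p(w)}\lesssim\|\tilde{\mathcal S}f\|_{L^p(w)}\lesssim\|\mathcal Nf\|_{L^p(w)}\lesssim\|f_L^+\|_{L^p(w)}.$$

Now suppose that $q=\infty$. Given $\mathbf t$, choose $\mathbf k$ so that the $i$th coordinate of $\mathbf t$ lies in $[2^{1-k_i},2^{2-k_i}]$. Factor $V_{\mathbf k}$ out of $e^{-\mathbf tL}$. Then (8.1) and (2.3) give $N_Lf\lesssim\mathcal M_r(\mathcal Nf)$ for every $r>0$.

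We also have $f_L^+\le N_Lf$ and $\mathcal Sf\lesssim\tilde{\mathcal S}f\lesssim S_Lf$ almost everywhere. By Proposition 8,
$$\|f_L^+\|_{L^p(w)}\le\|N_Lf\|_{L^p(w)}\lesssim\|\mathcal Nf\|_{L^p(w)}\lesssim\|\mathcal Sf\|_{L^p(w)}\lesssim\|S_Lf\|_{L^p(w)}.$$
This completes the proof. ∎

## References

- [AH] P. Auscher, T. Hytönen, *Orthonormal bases of regular wavelets in spaces of homogeneous type*, Appl. Comput. Harmon. Anal. 34 (2013).
- [Br] J. Brossard, *Comparaison des "normes" $L^p$ du processus croissant et de la variable maximale pour les martingales régulières à deux indices*, Ann. Probab. 8 (1980).
- [CDLWY] P. Chen, X. T. Duong, J. Li, L. A. Ward, L. Yan, *Product Hardy spaces associated to operators with heat kernel bounds on spaces of homogeneous type*, Math. Z. 282 (2016).
- [CFLY] M. G. Cowling, Z. Fan, J. Li, L. Yan, *Characterizations of product Hardy spaces on stratified groups by singular integrals and maximal functions*, arXiv:2210.01265.
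- [Ch] M. Christ, *A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral*, Colloq. Math. 60/61 (1990).
- [CMS] R. R. Coifman, Y. Meyer, E. M. Stein, *Some new function spaces and their applications to harmonic analysis*, J. Funct. Anal. 62 (1985).
- [DHL] X. T. Duong, G. Hu, J. Li, *Equivalence of Littlewood–Paley square function and area function characterizations of weighted product Hardy spaces associated to operators*, J. Math. Soc. Japan 71 (2019).
- [DLSY] X. T. Duong, J. Li, L. Song, L. Yan, *Frame decomposition and radial maximal semigroup characterization of Hardy spaces associated to operators*, arXiv:1903.01705.
- [DLWY] X. T. Duong, J. Li, B. D. Wick, D. Yang, *Characterizations of product Hardy spaces in Bessel setting*, arXiv:1606.03500.
- [FS] C. Fefferman, E. M. Stein, *$H^p$ spaces of several variables*, Acta Math. 129 (1972).
- [GS] R. F. Gundy, E. M. Stein, *$H^p$ theory for the poly-disc*, Proc. Natl. Acad. Sci. USA 76 (1979).
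- [HLLW] Y. Han, J. Li, G. Lu, P. Wang, *$H^p\to H^p$ boundedness implies $H^p\to L^p$ boundedness*, Forum Math. 23 (2011).
- [HLPW] Y. Han, J. Li, M. C. Pereyra, L. A. Ward, *Atomic decomposition of product Hardy spaces via wavelet bases on spaces of homogeneous type*, New York J. Math. 27 (2021).
- [HLW] Y. Han, J. Li, L. A. Ward, *Hardy space theory on spaces of homogeneous type via orthonormal wavelet bases*, Appl. Comput. Harmon. Anal. 45 (2018).
- [HM] S. Hofmann, S. Mayboroda, *Hardy and BMO spaces associated to divergence form elliptic operators*, Math. Ann. 344 (2009).
- [HYZ] Z. He, D. Yang, T. Zheng, *Product Hardy spaces on spaces of homogeneous type: discrete product Calderón-type reproducing formula, atomic characterization, and product Calderón–Zygmund operators*, arXiv:2602.17031.
- [Li] J. Li, *On Fefferman–Stein type inequality on Shilov boundaries and applications*, arXiv:2311.05291.
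- [LLSY] J. Li, W. Li, L. Song, L. Yan, *Fefferman–Stein type inequalities via area and maximal functions for Schrödinger operators with applications*, arXiv:2609.08193.
- [Mc] A. McIntosh, *Operators which have an $H_\infty$ functional calculus*, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986).
- [Me] K. G. Merryfield, *On the area integral, Carleson measures and $H^p$ in the polydisc*, Indiana Univ. Math. J. 34 (1985).
- [MP] J. M. Martell, C. Prisuelos-Arribas, *Weighted Hardy spaces associated with elliptic operators. Part II: Characterizations of $H^1_L(w)$*, arXiv preprint (2017).
- [MS] R. A. Macías, C. Segovia, *Lipschitz functions on spaces of homogeneous type*, Adv. Math. 33 (1979).
- [SY] L. Song, L. Yan, *A maximal function characterization for Hardy spaces associated to nonnegative self-adjoint operators satisfying Gaussian estimates*, Adv. Math. 287 (2016); and its sequel on spaces of homogeneous type, arXiv:1605.07701.
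- [V] N. Th. Varopoulos, *BMO functions and the $\bar\partial$-equation*, Pacific J. Math. 71 (1977).
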